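# Exact dispersion rates and universality classes for weakly chaotic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study expanding interval maps with a marginal fixed point and an infinite invariant measure, without assuming regular variation. We obtain the exact asymptotics of the dispersion rate $\zeta(t)$ of nearby trajectories. The formula contains an entropy factor, absent from the one proposed by Venegeroles, which changes the answer at very flat fixed points. We then determine all rates that occur. Up to bounded factors they are the concave sublinear functions with $\int^\infty\zeta(t)\,dt/(t\ln^2t)=\infty$. Finally, for maps of finite entropy, we show that a single amplitude function determines the universality class. This rests on a uniqueness theorem for subordinators, which extends Kevei's solution of the Dynkin–Lamperti problem from constant amplitudes to arbitrary ones.

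## 1 Introduction

An interval map $T$ amplifies an infinitesimal error in the initial condition by the factor
$$|\delta x_t/\delta x_0|=\exp[\Lambda_t(x_0)\zeta(t)].\tag{1}$$
We normalize the generalized Lyapunov exponent $\Lambda_t$ to have mean one for uniformly distributed $x_0$. The dispersion rate is then
$$\zeta(t)=\int_0^1\ln|(T^t)'(x)|\,dx,\tag{2}$$
with noninteger times rounded down. Gaspard and Wang [1] showed that intermittency can make such growth sublinear, a behavior now called weak chaos.

Venegeroles [2] described weakly chaotic maps by a characteristic function $\phi$, the time needed to leave the laminar region. He considered rates $t^\gamma l(t)$ with $0\le\gamma\le1$ and $l$ slowly varying. From a continuous-time stochastic model he obtained, asymptotically and up to a constant,
$$\zeta(t)\propto\frac1{\phi^{-1}(t)}\quad(0\le\gamma<1),\qquad \zeta(t)\propto\frac1{\phi^{-1}(t)\ln t}\quad(\gamma=1).\tag{3}$$
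He used Eq. (3) to design maps with prescribed rates, among them $\ln^at$ for every $a>0$.

The rigorous theory mostly concerns the number of returns to the chaotic region. Its asymptotics and its Darling–Kac limit law are classical under regular variation, and its order of magnitude is known in general [3–5]. When the Krengel entropy is finite, ratio ergodic theorems transfer these results to stretching and to orbit complexity [4–6]. Growth slower than any power was studied for piecewise linear maps in [7], and logarithmically periodic tails in [8]. Recently Kevei [9] solved the Dynkin–Lamperti problem [10, §8.6.3]: if the product of a waiting-time tail and its renewal function has a positive limit, then the tail is regularly varying with index in $(-1,0]$.

We go beyond these results in three ways.

* Theorem 1 replaces Eq. (3) by a formula proved for the deterministic map, with no regular variation and with finite or infinite entropy. The finite-entropy case is essentially a consequence of [4, 5]. The infinite-entropy case appears to be new.
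* Theorem 2 characterizes all possible rates. Some of the rates proposed in [2] occur for no map of the class.
* Theorems 3 and 4 show that the product considered by Kevei determines the universality class even when it has no limit.

Throughout, $\sim$ means that the ratio tends to one, and $\asymp$ that it stays between positive constants for $t\ge1$. The letter $C$ denotes constants that may change from line to line.

## 2 Model and Rate Formula

Let $T$ map each of $(0,c)$ and $Y=(c,1)$ increasingly onto $(0,1)$. We assume that both branches are $C^2$ and that
$$\int_0^1|T''|\,dx<\infty,\qquad T'(0+)=1,\qquad\inf_{x>\varepsilon}T'(x)>1\quad(\varepsilon>0).\tag{4}$$
Write $T(x)=x+f(x)$ on $(0,c)$ and put $f=1-c$ on $[c,1]$. Then $f$ is continuous and nondecreasing. Define
$$\phi(x)=\int_x^1\frac{dy}{f(y)},\qquad\Psi=\phi^{-1},\qquad\psi=-\Psi'=f\circ\Psi,\qquad m(t)=\int_0^t\Psi(u)\,du.\tag{5}$$
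Thus $\psi\le1-c$ is a nonincreasing waiting-time density with tail $\Psi$. In [2] the laminar velocity is $xf'(x)$ in place of $f(x)$. For Pomeau–Manneville maps and for $f=\exp(-x^{-\beta})$, this changes $\Psi$ asymptotically by at most a constant factor.

We call $T$ *weakly chaotic* if it satisfies (4) and $m(\infty)=\int_0^1\phi\,dx=\infty$. The last condition says that the absolutely continuous invariant measure $d\mu=\rho\,dx$ is infinite. We normalize $\mu(Y)=1$ and set
$$b=\frac{\rho(c+)}{T'(c+)},\qquad h=\int\ln T'\,d\mu .$$
The number $h$ is Rokhlin's expression for the Krengel entropy [3, 5].

Let $Z$ be the renewal function of $\psi$. Its Laplace–Stieltjes transform is $1/\Phi(s)$, where $\Phi(s)=1-\int_0^\infty e^{-su}\psi(u)\,du$. We use the standard bounds
$$t\le Z(t)m(t)\le2t,\qquad dZ([v,v+u])\le Z(u).\tag{6}$$
The additional ingredient is the truncated entropy of the waiting time,
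$$E(t)=\int_0^t\psi\ln\frac1\psi\,du=\int_{\Psi(t)}^1\ln\frac1{f(x)}\,dx.\tag{7}$$

**Theorem 1.** *For every weakly chaotic map,*
$$\zeta(t)\sim\kappa\int_{[0,t]}E(t-u)\,dZ(u).\tag{8}$$
*If $E(\infty)<\infty$, then $h<\infty$, $\kappa=h/[bE(\infty)]$ and $\zeta\sim(h/b)Z$. If $E(\infty)=\infty$, then $h=\infty$ and $\kappa=1$.*

The proof is in Appendix A1. In the second case even the prefactor of $\zeta$ depends only on the germ of $T$ at the marginal point.

## 3 Reinjection Implies a Growth Gap

**Theorem 2.** *Every weakly chaotic map has $\zeta\asymp\xi$ for some concave nondecreasing $\xi:[0,\infty)\to[0,\infty)$. Such a function $\xi$ arises from some weakly chaotic map if and only if*
$$\xi(t)=o(t)\qquad\text{and}\qquad\int_2^\infty\frac{\xi(t)}{t\ln^2t}\,dt=\infty.\tag{9}$$

We prove the restrictions here and construct the maps in Appendix A2. The term "growth gap" is borrowed from a different phenomenon for interval diffeomorphisms [11].

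We first simplify Eq. (8). The function $E'$ is positive, continuous and eventually nonincreasing, so $E(t)/t\le CE(s)/s$ for $s\le t$. The integral in (8) lies between $Z(t/2)E(t/2)$ and $Z(t)E(t)$. Hence $\zeta\asymp ZE$.

Put $L(u)=\ln(e+u)$. From $\psi(u)\le\min(1-c,1/u)$ and $\ln y\le y$ we get
$$C^{-1}\psi L\le\psi\ln(1/\psi)\le2\psi L+(e+u)^{-2}.$$
Together with (6), this gives
$$\zeta\asymp\zeta_0:=\frac H{\bar\Psi},\qquad H(t)=1+\int_0^t\psi L\,du\asymp E(t),\qquad\bar\Psi(t)=\frac{m(t)}t.\tag{10}$$
The function $\bar\Psi$ decreases to zero, so $\zeta_0$ is increasing.

*Sublinearity.* Integration by parts gives
$$H(t)\le2+\int_0^t\frac{\Psi(u)}{e+u}\,du.\tag{11}$$
Since $m(\infty)=\infty$, the right side is $o(m(t))$. Thus $\zeta_0(t)=o(t)$.

*Concavity.* Fix $s\ge1$, put $k=\zeta_0(s)/s$, and define $s^*$ by $\bar\Psi(s^*)=\bar\Psi(s)/e$. Since $H\asymp E$, we have $\zeta_0(u)/u\le Ck$ on $[s,s^*]$. Because $u/L(u)$ increases,
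$$-\bar\Psi'(u)=u^{-2}\int_0^uv\psi(v)\,dv\le\frac{H(u)}{uL(u)}.$$
Therefore
$$1=\int_s^{s^*}\frac{-\bar\Psi'}{\bar\Psi}\,du\le\int_s^{s^*}\frac{\zeta_0(u)}{uL(u)}\,du\le Ck\frac{s^*}{L(s^*)}.$$
For $t>s^*$ it follows that
$$H(t)-H(s^*)\le\frac{L(s^*)}{s^*}\int_{s^*}^tu\psi\,du\le Ck\,m(t).$$
Hence $\zeta_0(t)/t=H(t)/m(t)\le C\zeta_0(s)/s$ for all $t\ge s$. So $\zeta_0$ is comparable to the concave nondecreasing function $\inf_{s\ge1}\zeta_0(s)(1+t/s)$.

*The gap.* We have $\zeta_0(t)\ge\int_0^t(\psi L/\bar\Psi)\,du$, so Fubini's theorem yields
$$\int_0^\infty\frac{\zeta_0(t)}{(e+t)L(t)^2}\,dt\ge\int_0^\infty\frac\psi{\bar\Psi}\,du.$$
Suppose that the left side is finite. Then
$$\frac{tm'(t)}{m(t)}=\frac{\Psi(t)}{\bar\Psi(t)}\le\int_t^\infty\frac\psi{\bar\Psi}\,du\to0.$$
Thus $m(t)=t^{o(1)}$ and $\zeta_0(t)\ge t^{1-o(1)}$, which makes the left side infinite. This contradiction proves that (9) is necessary.

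## 4 Applications

Suppose first that $\Psi$ is regularly varying with index $-\gamma$. Karamata's theorem [10] gives
$$Z\Psi\to\frac{\sin\pi\gamma}{\pi\gamma}\quad(0\le\gamma<1),\qquad Z\sim\frac tm\quad(\gamma=1).\tag{12}$$
For $\gamma>0$, Eq. (11) shows that $E$ is bounded. This proves Eq. (3) for $0<\gamma<1$. At $\gamma=1$ the correct rate is $t/m(t)$, which need not agree with (3). For example, $\Psi\sim t^{-1}e^{\sqrt{\ln t}}$ gives $\zeta\asymp1/(\Psi\sqrt{\ln t})$ for large $t$.

For $\gamma=0$, take $f(x)=\exp(-x^{-\beta})$ near zero, a map from the flat family of [2]. Here $Z\sim1/\Psi\sim\ln^{1/\beta}t$. By (7), $E$ is also slowly varying, so the integral in (8) is asymptotic to $ZE$. We obtain
$$\zeta(t)\sim\begin{cases}(h/b)\ln^{1/\beta}t,&0<\beta<1,\\ \ln t\,\ln\ln t,&\beta=1,\\ (\ln t)/(\beta-1),&\beta>1.\end{cases}\tag{13}$$
The prediction $\ln^{1/\beta}t$ of [2] therefore fails for $\beta\ge1$, although it counts the returns correctly. The discrepancy is not caused by rare orbits. When $h=\infty$, Hopf's ratio theorem shows that the stretching per return diverges almost everywhere.

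By Theorem 2, no other weakly chaotic map produces the missing rates. The rate $\ln^at$ occurs exactly for $a\ge1$, and $\ln t/(\ln\ln t)^a$ occurs exactly for $a\le1$. The borderline case is attained with $C^\infty$ branches. For $f=\exp(-e^{1/x})$ near zero we have $Z\sim\ln\ln t$ and $E\sim\ln t/(\ln\ln t)^2$, so $\zeta\sim\ln t/\ln\ln t$.

We can also find the exact range of the first formula in (3):

> *The product $\zeta\Psi$ has a finite positive limit if and only if $E(\infty)<\infty$ and $\Psi$ is regularly varying with index in $(-1,0]$.*

Sufficiency follows from (12). Conversely, such a limit gives $Z\Psi E\asymp1$. If $E$ were unbounded, then $tm'/m\le Z\Psi\to0$ and so $\Psi\le t^{-1+o(1)}$. By (11), $E$ would then be bounded after all. Hence $\zeta\sim(h/b)Z$, and Kevei's theorem applies.

Lastly, in the random-walk description of the spatially extended map used in [2], the mean squared displacement $\sigma^2$ is proportional to $Z-1$. Within that description $\zeta\asymp E\sigma^2$. Thus $\sigma^2\asymp\zeta$ holds exactly when $\int_0^1|\ln f|\,dx<\infty$.

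## 5 Universality Classes and Feigenbaum's Scaling

We call $A=Z\Psi$ the *amplitude*. For finite entropy, $\zeta\sim(h/b)A/\phi^{-1}$, so $A$ is the correction factor to the first formula in (3).

To take scaling limits we need a larger class of objects. A *renewal pair* consists of two locally finite measures on $[0,\infty)$ with
$$M=d\,\delta_0+P(u)\,du,\qquad U*M=\text{Lebesgue measure},\tag{14}$$
where $d\ge0$ and $P\ge0$ is nonincreasing and right-continuous. Every nonzero $M$ of this form determines $U$. It is the potential measure of the possibly killed subordinator $S$ with Laplace exponent $s\hat M(s)$, where the hat denotes the Laplace transform [12]. Put
$$m(t)=M[0,t],\qquad V(t)=U[0,t],\qquad A(t)=V(t)P(t).$$
Then $A\le1$, and the bounds (6) hold with $V$ in place of $Z$. The support of $U$ is an additive semigroup. A waiting-time law corresponds to $d=0$, $P=\Psi$ and $V=Z$.

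Replacing $m(t)$ by $am(rt)$ replaces $A(t)$ by $A(rt)$. Any sequence of pairs with $m_n(1)$ bounded above and below has a convergent subsequence. Indeed, the concave functions $m_n\le C(1+t)$ converge along a subsequence, and then so do $\hat M_n$ and $\hat U_n=1/(s\hat M_n)$. Thus $P_n$ and $V_n$ converge at continuity points of their limits, and $A_n$ converges almost everywhere.

Given two waiting-time laws, a *joint limit* means a limit of both rescalings $m_i(t_n\,\cdot)/m_i(t_n)$ along a common sequence $t_n\to\infty$.

**Theorem 3.** *(a) If two renewal pairs have $A_1=A_2$ almost everywhere, then $M_1$ and $M_2$ are proportional.*

*(b) For any two waiting-time laws on $[0,\infty)$, neither concentrated at zero,*
$$\frac1t\int_0^t|A_1-A_2|\,du\to0\quad\Longleftrightarrow\quad m_1/m_2\ \text{is slowly varying}.\tag{15}$$

Part (a) is proved in Appendix A3. The left side of (15) says that the two amplitudes agree in every joint limit. The right side says that the two measures $M_i$ agree in every joint limit. So (b) follows from (a).

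If $\Psi_2$ is regularly varying, then (12), (15) and the monotone density theorem give the theorem of [9]. In Theorem 3, however, neither amplitude has to converge.

**Theorem 4.** *For two weakly chaotic maps with $E_i(\infty)<\infty$, the following are equivalent:*

1. *$\zeta_1/\zeta_2$ is slowly varying;*
2. *$A_1(t)-A_2(t)\to0$;*
3. *the Lévy distance between the laws of $\Lambda_t^{(1)}$ and $\Lambda_t^{(2)}$, under Lebesgue measure, tends to zero.*

*Proof.* Consider a scaling limit $(M,U)$ of one map along $t_n$. Its tail $P$ is convex, hence continuous on $(0,\infty)$. By Eq. (23) below, $V$ is continuous there too. With $k_n=t_n/m(t_n)\to\infty$, we have for all $u,s>0$
$$Z(ut_n)/k_n\to V(u),\qquad A(ut_n)\to V(u)P(u),\qquad k_n\Phi(s/t_n)\to s\hat M(s).$$
By Theorem 1, statement 1 therefore says that the two pairs coincide in every joint limit. Statement 2 says that their amplitudes coincide. These are equivalent by Theorem 3(a).

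Let $\tau_0<\tau_1<\cdots$ be the times of the visits to $Y$. By Eq. (20) below, $\tau_{\lfloor xk_n/b\rfloor}/t_n$ converges in law on $[0,\infty]$ to $S_x$. Since $U\{u\}=0$, we have $\Pr(S_x=u)=0$ for almost every $x$. Hence the number of visits before time $ut_n$, multiplied by $b/k_n$, converges in law to $\inf\{x:S_x>u\}$.

By Hopf's ratio theorem, $\ln(T^t)'$ is almost everywhere asymptotic to $h$ times the number of visits. Thus
$$\Lambda_{ut_n}\ \Longrightarrow\ \frac{\inf\{x:S_x>u\}}{V(u)}.\tag{16}$$
The limit depends only on the pair, so 1 implies 3.

As $x\downarrow0$ we have $x^{-1}\Pr(S_x>u)\to P(u)$, because these monotone functions of $u$ have Laplace transforms tending to $\hat M$. The distribution function of the limit in (16) therefore has right derivative $V(u)P(u)$ at the origin. So 3 forces equal amplitudes in every joint limit, which is 2. ∎

When one map is of Pomeau–Manneville type, the equivalence of 1 and 3 is the Darling–Kac theorem with its converse [4]. Theorem 4 also covers maps for which $\Lambda_t$ has no limit law.

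The amplitude gives a simple form to Feigenbaum's operator $\mathcal Fg(x)=\alpha g(g(x/\alpha))$. On the maps $g=\phi^{-1}(\phi-1)$ considered in [2], it acts by $\Psi(t)\mapsto\alpha\Psi(2t)$. Hence, whatever $\alpha$ is,
$$\mathcal F:\ A(t)\longmapsto A(2t).\tag{17}$$
By Theorem 3(a), a locally integrable tail is fixed for some $\alpha$ exactly when $A(2t)=A(t)$.

For example, take $0<\gamma<1$ and small $\varepsilon$. The tails $t^{-\gamma}[1+\varepsilon\sin(2\pi\log_2t)]$, of the type studied in [8], are all fixed with $\alpha=2^\gamma$. The corresponding maps all have $\zeta\asymp t^\gamma$. By Theorem 4, no two of them have asymptotically the same Lyapunov statistics.

## 6 Conclusions

The function $\phi$ determines the dispersion rate of every map in the class, once the entropy of the laminar phases is included. Condition (9) lists all the rates that occur, up to bounded factors, and so answers for these maps the question of intermediate behaviors discussed in [1, 2]. For finite entropy, the amplitude $A$, taken modulo functions that tend to zero, is a complete invariant of the asymptotic one-time statistics of $\Lambda_t$. We have not classified these statistics when the entropy is infinite.

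## Appendix

### A1. Rate formula

*Inducing.* Let $x_0=1$ and $x_1=c$, and let $x_{k+1}$ be the preimage of $x_k$ under the left branch. Put $X_k=(x_{k+1},x_k)$. Then $T^k$ maps $X_k$ onto $X_0=Y$, and $|X_k|=f(x_{k+1})$.

The $X_k$ are disjoint, so by (4) the variation of $\ln(T^j)'$ on $X_k$ is bounded uniformly in $j\le k$. Hence
$$\ln(T^j)'=\ln\frac{|X_{k-j}|}{|X_k|}+O(1)\quad\text{on }X_k.\tag{18}$$
The increment $\phi(x_{k+1})-\phi(x_k)$ lies between $f(x_{k+1})/f(x_k)$ and $1$. This ratio tends to one because $f'(0+)=0$. Using $y\ge1+\ln y$, we find
$$n+\ln f(x_n)\le\phi(x_n)\le n,\qquad\phi(x_n)\sim n.\tag{19}$$
In particular $\sum_{k<n}x_k\sim m(n)$.

Let $\tau$ be the return time to $Y$. The first-return map is uniformly expanding with full branches, and its log-derivative has uniformly bounded variation on them. Such a map is exact, and its transfer operator $\mathcal R$ has a spectral gap on $BV(Y)$ [4, 13]. Its invariant density $\rho\in BV(Y)$ is bounded away from zero. Also
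$$\|\mathcal R(1_{\{\tau=k\}}\,\cdot)\|_{BV}\le C\mu(\tau=k).$$
Since $\{\tau>k\}=Y\cap T^{-1}(0,x_k)$, we have $\mu(\tau>k)\sim bx_k$. Summation by parts gives $\int_Y(1-e^{-s\tau})\,d\mu\sim b\Phi(s)$ as $s\downarrow0$.

We now use the perturbation argument of operator renewal theory [14]. The operators $\mathcal R_s=\mathcal R(e^{-s\tau}\,\cdot)$ tend to $\mathcal R$ in norm. For small $s$ they have a leading eigenvalue $\lambda_s$, whose eigenfunction $\rho_s$ of integral one tends to $\rho$ uniformly. Integrating the eigenvalue equation gives $1-\lambda_s=\int_Y(1-e^{-s\tau})\rho_s\,dx$.

Let $v_s=\sum_ke^{-sk}[(T^k|_{X_k})^{-1}]'$. This converges in $BV(Y)$ to a probability density as $s\downarrow0$. The image of the measure $e^{-s\tau_k}dx$ under $T^{\tau_k}$ has density $\mathcal R_s^kv_s$. For some $\theta<1$, uniformly on $Y$ and in $k$,
$$\mathcal R_s^kv_s=\lambda_s^k\,(1+o(1))\rho+O(\theta^k),\qquad1-\lambda_s\sim b\Phi(s).\tag{20}$$

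*Stretching.* Put $\ell_s=\sum_{j<k}e^{-sj}\ln T'\circ T^j$ on $X_k$. Splitting each orbit at its visits to $Y$ and summing (20) over $k$ gives
$$\sum_{j\ge0}e^{-sj}[\zeta(j+1)-\zeta(j)]=\int_0^1\ell_s\,dx+(1+o(1))\frac{h_s}{b\Phi(s)},\tag{21}$$
where
$$h_s=\int_Y(\ln T'+e^{-s}\ell_s\circ T)\,d\mu\ \uparrow\ h.$$

Consider $D_n=\sum_k\int_{X_k}\ln(T^{\min(n,k)})'\,dx$. By (18), the terms with $k\ge n$ contribute $O(1)$, since $|X_k|\ln(|X_{k-n}|/|X_k|)\le|X_{k-n}|$. The terms with $k<n$ contribute
$$\int_{x_n}^1\ln(1/f)\,dx+O(1)=E(\phi(x_n))+O(1).$$
By (19), $0\le E(n)-E(\phi(x_n))\le f(x_n)\ln^2f(x_n)$ for large $n$. Thus $D_n=E(n)+O(1)$, and
$$\int_0^1\ell_s\,dx=\sum_ne^{-sn}(D_{n+1}-D_n)=\hat E(s)+O(1),\qquad\hat E(s)=\int_0^\infty e^{-su}\,dE(u).\tag{22}$$

The image of $\mu|_Y$ under $T$ has a bounded density with limit $b$ at $0+$. Moreover, $\ell_s$ is bounded on each $(\varepsilon,1)$, uniformly in $s$. So $h<\infty$ if $E(\infty)<\infty$, and $h_s\sim b\hat E(s)\to\infty$ otherwise. In both cases (21) is asymptotic to $\kappa\hat E/\Phi$. This is the Laplace–Stieltjes transform of $\kappa K$, where $K$ is the integral in (8).

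*Inversion.* We use Korenblum's ratio Tauberian theorem [10, §2.10]. It states that two nondecreasing functions with asymptotically equal Laplace–Stieltjes transforms at $0$ are asymptotically equal at infinity, provided one of them satisfies
$$\lim_{\lambda\downarrow1}\limsup_{t\to\infty}K(\lambda t)/K(t)=1.$$
To verify this condition, we first show that
$$Z(t+\eta^2t)\le(1+20\eta)Z(t),\qquad t>0,\quad0<\eta\le1.\tag{23}$$
Differentiating $1/\Phi$ gives $u\,dZ(u)=dZ*dZ*(u\psi\,du)$. Evaluate this on $(t,t+\eta^2t]$, and split the last factor at $u=\eta t$.

* The part $u\le\eta t$ has mass at most $m(\eta t)$. By (6), it contributes at most $Z(2t)Z(\eta t)m(\eta t)\le2\eta tZ(2t)$.
* For $u>\eta t$, monotonicity of $\psi$ gives $u\psi(u)\le2m(u)/u\le2m(2t)/(\eta t)$. This part contributes at most $2\eta Z(2t)^2m(2t)\le8\eta tZ(2t)$.

Since $Z(2t)\le2Z(t)$, Eq. (23) follows. Now
$$K(\lambda t)=\lambda\int_0^tZ(\lambda(t-u))E'(\lambda u)\,du.$$
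Here $\sup_uE'(\lambda u)/E'(u)\to1$ as $\lambda\downarrow1$, because $E'$ is positive, continuous and eventually nonincreasing. So the Tauberian condition holds and (8) follows. If $E(\infty)<\infty$, then (23) and dominated convergence give $K\sim E(\infty)Z$. ∎

### A2. Maps with a prescribed rate

Let $\xi$ be concave and nondecreasing, satisfy (9), and have $\xi(1)=1$. By (9) it is unbounded. We discretize it by a standard device of interpolation theory [15].

Put $t_0=1$ and $z_j=\xi(t_j)$. Let $t_{j+1}$ be the least $t$ with $\xi(t)\ge4z_j$ and $\xi(t)/t\le z_j/(4t_j)$. One of these is an equality at $t_{j+1}$. Hence, uniformly in $j$,
$$\xi(t)\asymp z_j+z_{j+1}t/t_{j+1},\qquad t_j\le t\le t_{j+1}.\tag{24}$$
Define
$$s_j=\frac{t_{j+1}z_j}{z_{j+1}},\qquad L_j=L(s_j),\qquad r_j=\frac{z_j+L_j}{z_{j+1}+L_j},\qquad a_j=r_jt_{j+1}.$$
Then $4t_j\le s_j\le a_j<t_{j+1}$ and $a_j\le s_j(1+L_j)$, so $L(a_j)\asymp L_j$. Put $q_0=1$, $q_{j+1}=r_jq_j$ and $w_j=q_j-q_{j+1}$. The choice of $r_j$ gives
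$$w_jL_j=z_{j+1}q_{j+1}-z_jq_j.\tag{25}$$

By (9) and (24), $\sum_jz_j/L(t_j)=\infty$. Since
$$1-r_j\ge\tfrac38\min\{1,z_{j+1}/L(t_{j+1})\},$$
we get $q_j\to0$ and $\sum w_j=1$. So
$$\Psi(t)=\sum_jw_je^{-t/a_j}$$
is the tail of a probability density $\psi$. For this tail, the functions in (10) satisfy
$$\bar\Psi(t)\asymp\sum_iw_i\min(1,a_i/t),\qquad H(t)\asymp1+\sum_iw_iL_i\min(1,t/a_i).\tag{26}$$
Direct integration gives $L(\min(t,a_i))$ in place of $L_i$. The two are comparable for $a_i\le t^2$, and the terms with $a_i>t^2$ sum to $O(1)$ in either form.

Fix $t\in[t_j,t_{j+1}]$ and consider the first sum in (26). We have $w_ia_i\le q_{i+1}t_{i+1}$ and $q_{i+1}t_{i+1}=q_ia_i\ge4q_it_i$. So the terms $i<j$ total at most $\frac43q_jt_j/t$. The other terms total $w_j\min(1,a_j/t)+q_{j+1}$, where $q_{j+1}=q_ja_j/t_{j+1}$. Hence
$$\bar\Psi(t)\asymp q_j\min(1,a_j/t).$$

For the second sum, Eq. (25) gives $1+\sum_{i<j}w_iL_i=z_jq_j$. It also gives $w_iL_i/a_i\le q_iz_{i+1}/t_{i+1}$, so the terms $i>j$ total at most $q_{j+1}z_{j+1}t/t_{j+1}$. Using (25) again for the term $i=j$, we find
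$$H(t)\asymp z_jq_j+z_{j+1}q_{j+1}\min(1,t/a_j).$$
Dividing, and using $z_j/a_j\le z_{j+1}/t_{j+1}$, we obtain
$$H/\bar\Psi\asymp z_j\max(1,t/a_j)+z_{j+1}t/t_{j+1}\asymp\xi(t).$$
In particular $m\asymp tH/\xi\to\infty$.

Finally, set $f=\psi\circ\Psi^{-1}$ near zero. Then $f'(\Psi(t))=-\psi'(t)/\psi(t)$ is positive. It decreases to zero, because $\psi$ is log-convex and $a_j\to\infty$. Thus $f$ is convex near zero with $f'(0+)=0$, and it extends to a map satisfying (4). For large times the tail (5) of this map is a translate of $\Psi$, which changes $H$ and $\bar\Psi$ by bounded factors only. The map is therefore weakly chaotic, and $\zeta\asymp\xi$ by (10). ∎

### A3. The amplitude determines the renewal pair

Assume $A_1=A_2$ almost everywhere, hence everywhere by right-continuity. We may multiply either $M_i$ by a constant. Put
$$p=P_1/V_2=P_2/V_1,\qquad W=U_1*U_2,\qquad W(t)=W[0,t].$$
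The function $p$ is nonincreasing. By (14), $W*M_1=V_2\,dt$ and $W*M_2=V_1\,dt$. Also $(V_1V_2)(t/2)\le W(t)\le(V_1V_2)(t)$. Therefore
$$M_i=p\cdot(W*M_i)\ \text{ on }(0,\infty),\qquad p(t)W(t)\le1,\qquad W(2t)\le16W(t).\tag{27}$$

Convolution with $W$ and the touching argument of Step 2 appear in [9] for constant amplitude. That proof ends by comparing a solution with its own dilations, which is not possible when $A$ varies. Here the uniform estimate of Step 3 takes its place.

**Step 1.** *If $M_1=M_2$ on some $[0,a)$ with $a>0$, then $M_1=M_2$.*

Suppose that the largest such $a$ is finite. The function $D=P_2-P_1$ vanishes on $(0,a)$. It satisfies $D=p(V_1-V_2)$ and $V_1-V_2=W*D$ almost everywhere. Hence
$$\int_a^{a+\varepsilon}|D|\le p(a)W(\varepsilon)\int_a^{a+\varepsilon}|D|.$$
If $W(a)>W(0)$, then $p(a)W(\varepsilon)<1$ for small $\varepsilon$, so $D=0$ just beyond $a$.

If $W(a)=W(0)$, then $D(y)=p(y)W(0)D(y)$ for almost every $y\in(a,2a)$. Where $p(y)W(0)=1$, the bound $pV_1V_2\le1$ forces $V_i(y)=V_i(0)$ for both $i$. Since $V_1(0)=V_2(0)$, we get $D(y)=0$ there too. Both cases contradict the choice of $a$.

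Suppose now that $W$ gives no mass to some interval $(0,a)$. Then neither do $U_1$ and $U_2$, so both $M_i$ are multiples of Lebesgue measure on $[0,a)$. Step 1 proves the theorem in this case. Otherwise the support of $W$ is a closed semigroup with arbitrarily small positive elements, so it is $[0,\infty)$.

**Step 2.** *If $m_2\le m_1$ on $(0,1]$ and $\int_0^1V_1=\int_0^1V_2$, then $M_1=M_2$.*

If $W$ does not have full support, the measures are proportional, and the integral condition fixes the constant. Otherwise we use
$$0=\int_0^1(V_2-V_1)=\int_{[0,1]}(m_1-m_2)(1-w)\,W(dw).$$
The integrand is continuous and nonnegative, so $m_1=m_2$ on $[0,1]$. Step 1 applies.

From now on we assume that $W$ has full support.

**Step 3.** *Let $m_1(1)=m_2(1)=1$ and $\delta=|M_2-M_1|([0,4])\le8$. With an absolute constant $C$,*
$$|m_2(t)/m_1(t)-1|\le C\sqrt\delta\qquad\text{for all }t\ge1.\tag{28}$$

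Only $t>4$ needs proof. Put $N=m_1(t)$. Let $G$ be the minimal nonnegative solution of the adjoint equation
$$G(y)=p(y)\Big[1_{\{y\le t\}}+\int G(y+w)\,W(dw)\Big],\qquad y>0.\tag{29}$$
It is the increasing limit of the iterates $G_n$ started from $0$. Each iterate is finite, nonincreasing and zero beyond $t$, so $G$ is nonincreasing too.

*A conservation law.* For $0<a<t$ and $i=1,2$,
$$m_i(t)=\int_{[0,a]}\chi_a\,dM_i,\qquad\chi_a(s)=1+\int_{s+w>a}G(s+w)\,W(dw).\tag{30}$$
To see this, integrate (29) against $W*M_i$ over $(a,\infty)$. By (27),
$$\iint_{s+w>a}G(s+w)\,W(dw)M_i(ds)=m_i(t)-m_i(a)+\iint_{s>a}G(s+w)\,W(dw)M_i(ds).$$
This gives (30) once $G$ is known to be finite. For $G_n$ the same computation holds with "$\le$" and with finite terms. In the limit, $\int_{[0,a]}\chi_a\,dM_i\le m_i(t)$. If $G(y)$ were infinite, full support of $W$ would make $\chi_{y/2}$ identically infinite. So $G$ is finite and (30) holds.

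*Bounds on $G$.* Put $J(y)=\int_{[0,y]}\min(w,1)\,W(dw)$. Taking $a=1$ in (30), and separately integrating (30) over $0<a<2$, we get
$$1+\int_{w>1}G(w+1)\,W(dw)\le N,\qquad G(2)J(1)\le2N.\tag{31}$$
For the second bound we kept only $s,w\le1$, and used that the levels $a$ with $s\le a<s+w$ fill an interval of length $w$.

Multiply (29) by $W(y)$. From $pW\le1$ and (31) we obtain $G(y)W(y)\le G(y)W(1)+N$ for $y\ge1$. Since $J(y)=J(1)+W(y)-W(1)$, it follows that
$$G(y)J(y)\le3N,\qquad y\ge2.\tag{32}$$

*Averaging.* Average (30) over $3<a<4$. Then $m_i(t)=\int_{[0,4]}\bar\chi\,dM_i$, with the same function $\bar\chi$ for both $i$, and
$$0\le\bar\chi(s)\le1+\int G(\max(s+w,3))\,dJ(w).\tag{33}$$
For $s\ge1$, Eq. (31) gives $\bar\chi(s)\le3N$.

For $s<1$, let $w_*=\sup\{y:W(y)\le8\}$. Since $W(1)\le4$, we have $1\le w_*\le\infty$. For $u>w_*+1$, Eq. (27) gives
$$W(u)\le16W(u-1)\le32[W(u-1)-W(1)].$$
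Integrating this inequality over the level sets of the nonincreasing function $G$ yields
$$\int_{w>w_*+1}G(w)\,W(dw)\le32\int_{w>1}G(w+1)\,W(dw)\le32N.$$
The remaining range $w\le w_*+1$ has $dJ$-mass at most $16^2\cdot8=2048$, again by (27). By (32), its contribution to (33) is at most $3N\int_0^{2048}dx/\max(x,J(3))$. Therefore
$$\bar\chi(s)\le CN[1+\ln^+(1/J(3))],\qquad s<1.\tag{34}$$

*Absorbing the logarithm.* The bound (34) is large only when $J(3)$ is small, and then $M_1$ and $M_2$ are close. Indeed, $V_1(1),V_2(1)\ge1$ implies $\int_{[0,2]}\min(w,1)\,U_i(dw)\le J(3)$. By concavity of $m_i$,
$$1=\int_{[0,1]}m_i(1-w)\,U_i(dw)\ge\int_{[0,1]}(1-w)\,U_i(dw)\ge V_i(2)-J(3).$$
Hence $m_i(2)\ge2/V_i(2)\ge2-2J(3)$, and so $P_i\ge1-2J(3)$ on $(0,1)$. Both measures have mass one on $[0,1]$. Thus
$$\delta_1:=|M_2-M_1|([0,1])\le\min\{\delta,4J(3)\}.$$
Combining the bounds on $\bar\chi$, we find
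$$|m_2(t)-m_1(t)|\le3N\delta+CN\delta_1[1+\ln^+(4/\delta_1)]\le CN\sqrt\delta,$$
which is (28).

**Step 4.** *Conclusion.*

Put $R=m_2/m_1$. After rescaling, (28) gives $R(t)\le CR(r)$ for $r\le t$. Exchanging the two pairs gives $R(r)\le CR(t)$. So $R$ is bounded above and below, and we may normalize $\limsup_{r\to0}R(r)=1$. Choose $r_n\to0$ with $R(r_n)\to1$. We claim that
$$|M_2-M_1|([0,r_n])=o(m_1(r_n)).\tag{35}$$

If one of the atoms $d_i$ is positive, then so is the other. In that case $d_2/d_1=R(0+)=1$ and (35) is immediate. Assume therefore that $d_1=d_2=0$, and set
$$I_i(u)=\int_0^uV_i,\qquad Q=\frac{I_1}{I_2},\qquad\Delta(u)=\frac1{I_2(u)}\int_0^u|V_1-V_2|.$$
Write $p(y)1_{\{y<r_n\}}=\nu_n((y,r_n])$, with $\nu_n$ a positive measure on $(0,r_n]$. By Fubini's theorem, $\pi_n=I_2\nu_n/m_1(r_n)$ is a probability measure, and
$$\int Q\,d\pi_n=R(r_n),\qquad\int\Delta\,d\pi_n=\frac{|M_2-M_1|([0,r_n])}{m_1(r_n)}.$$
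Since $I_1=W*m_2$ and $I_2=W*m_1$, we have $Q(u)\le\sup_{(0,u]}R=1+o(1)$ as $u\to0$. The mean of $Q$ tends to one, so $Q\to1$ in $\pi_n$-probability.

As $\Delta\le1+Q$ is bounded, it remains to show that $u_n\to0$ and $Q(u_n)\to1$ imply $\Delta(u_n)\to0$. Rescale both pairs by $m_i\mapsto m_i(u_n\,\cdot)/m_1(u_n)$. Every subsequential limit has equal amplitudes, $m_2\le m_1$, and $\int_0^1V_1=\int_0^1V_2$. By Step 2 the two limit pairs coincide, and bounded convergence gives $\Delta(u_n)\to0$. This proves (35).

Since $m_1(r_n/4)\ge m_1(r_n)/4$, Eq. (35) gives $R(r_n/4)\to1$. It also shows that the quantity $\delta$ of Step 3, computed at scale $r_n/4$, tends to zero. By (28), $R(t)/R(r_n/4)\to1$ for every $t>0$. Hence $R\equiv1$. ∎
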